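\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Interior averages on uniform domains]{Interior averages on uniform
domains: Short proofs of Poincar\'e inequalities, stability and the existence
of optimal shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Hinz, Rozanova-Pierrat and Teplyaev
on boundary value problems for uniform domains carrying upper regular measures.
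One elementary estimate compares the trace of a Sobolev function with its
averages inside the domain. At the largest scale it is the uniform Poincar\'e
inequality, and at small scales it yields Mosco convergence, the stability of
weak solutions and norm resolvent convergence. Optimal shapes exist because the
energy is a supremum of continuous functions. Extension operators, capacities
and fractional Sobolev spaces are not needed. Some of the original statements
require an additional hypothesis, as we show by examples.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq 2$, be a bounded uniform domain, possibly with
fractal boundary, and let $\mu$ be an upper $d$-regular measure with support
$\Gamma\subset\overline\Omega$. Hinz, Rozanova-Pierrat and Teplyaev
\cite{HRT23} impose Dirichlet, Robin or Neumann conditions on $\Gamma$ for the
equation $(\alpha-\Delta)u=f$ and study the dependence of the solution on
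$\Omega$ and $\mu$. We reprove all four of their main results. Statements from
\cite{HRT23} are quoted and numbered as in the arXiv version of November 2021.

The \emph{first result}, Theorem \ref{T:Poincare}, is a \emph{Poincar\'e
inequality} with a trace term and a uniform constant
\cite[Theorem 3.1]{HRT23}. The \emph{second}, Theorem \ref{T:stable}, is the
\emph{stability} of weak solutions when domains and measures converge, together
with norm resolvent convergence \cite[Theorems 5.3 and 6.1 (i)]{HRT23}. It is
accompanied by the Mosco convergence of the energies, Theorem \ref{T:Mosco}.
The \emph{third}, Theorem \ref{T:compact}, is the \emph{compactness} of
admissible shapes and their energies \cite[Theorem 7.2]{HRT23}. The
\emph{fourth}, Theorem \ref{T:opt}, is the \emph{existence of optimal shapes}
\cite[Theorems 8.1 and 8.2]{HRT23}.

The original proofs transfer all functions to a fixed domain by Jones'
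extension theorems \cite{Jon81}. They go on to use trace theorems and compact
embeddings for Bessel potential spaces, an indirect argument for the Poincar\'e
inequality, the passage from Mosco to resolvent convergence, and a compactness
theorem from \cite{HRT21}. The later treatments known to us,
\cite{RP25,ACH26,WW26}, also rely on uniform extensions or on lemmas from
\cite{HRT23}. We stay inside the domain. If $A_ru(x)$ is the mean of $u$ over
$\Omega\cap B(x,r)$ and $\widetilde u$ is the trace of $u$, then
\[
\|\widetilde u-A_ru\|_{L^p(\mu)}\leq C\,r^{1-(n-d)/p}\,
\|\nabla u\|_{L^p(\Omega)}.
\]
When $r$ is the diameter of $\Omega$, the function $A_ru$ is constant and the
Poincar\'e inequality follows. For small fixed $r$, averaging turns weak
convergence into uniform convergence, so that we can pass to the limit directly
in the weak formulation. Apart from basic measure theory and functional
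analysis we use the Hardy--Littlewood maximal theorem, the Meyers--Serrin
theorem and McShane's extension of Lipschitz functions. Jones' theorem appears
only in order to recover an assertion of \cite{HRT23} about his operators.

Three points in the main statements of \cite{HRT23} are false as printed, and
there we prove corrected versions. For $p\leq n$ the Poincar\'e constant has to
depend on $c_d/\mu(\Gamma)$ and not just on the regularity constant $c_d$,
Remark \ref{R:mass}. A limit of nonzero measures can be zero, which has to be
permitted in the compactness theorem and excluded for the Robin problem with
$\alpha=0$. Finally, Dirichlet problems are not stable without a condition on
the supports. For the last two points see Remark \ref{R:examples}. The Mosco
convergence and the existence of optimal shapes, including the Dirichlet case,
hold as stated there.

Our tools have a history. The pointwise inequality in Lemma \ref{L:basic} (ii)
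is that of Haj{\l}asz \cite{Haj96}; for uniform domains see Haj{\l}asz and
Martio \cite{HM97}. We prove it by the classical device of thickening a curve,
as in \cite{Mar88}. Lemma \ref{L:dense} is the Lipschitz truncation of
\cite{AF88,Haj96}. The closest predecessor of Theorem \ref{T:trace} is Mal\'y's
trace theorem for Haj{\l}asz functions \cite[Section 4]{Mal17}. Uniform
Poincar\'e inequalities were obtained in \cite{BC07} for Lipschitz domains and,
by compactness, in \cite{DLW} for uniform domains.

The geometric facts in Lemma \ref{L:limit} and Theorem \ref{T:compact} are
essentially in \cite{HRT21,DLW}. Continuing functions and gradients by zero is
customary for Neumann problems, see \cite{DEP03}. The use of weakly convergent
data to obtain norm resolvent convergence comes from \cite{BGT16}, and the dual
formula for the energy is classical, see \cite{BB05}. Our contribution is the
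observation that these ingredients suffice, and we prove each of them.

Section \ref{S:traces} contains the basic estimate and Section \ref{S:Poincare}
the Poincar\'e inequality. The boundary value problems are set up in Section
\ref{S:bvp}. Sections \ref{S:stable}, \ref{S:compact} and \ref{S:opt} treat
stability, compactness and optimal shapes.

\section{Traces by interior averages}\label{S:traces}

Throughout, $n\geq2$ and $D\subset\R^n$ is a bounded domain. We write $|A|$ for
the Lebesgue measure of $A$, $\lambda_\Omega$ for Lebesgue measure restricted
to $\Omega$, and $\delta_\Omega=\dist(\cdot,\R^n\setminus\Omega)$. Balls
$B(x,r)$ are open. A function $u\in W^{1,p}(\Omega)$ and its gradient
$\nabla u$ in $\Omega$ are both continued by zero, and $\|\cdot\|_p$ is the
norm of $L^p(\R^n)$. By $\Lip$ we denote the bounded Lipschitz functions on
$\R^n$.

\begin{definition}
A nonempty bounded domain $\Omega$ is an \emph{$(\varepsilon,\infty)$-domain}
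if any two distinct points $x,y\in\Omega$ are joined in $\Omega$ by a curve of
length at most $|x-y|/\varepsilon$ all of whose points $z$ satisfy
\begin{equation}\label{E:cigar}
\delta_\Omega(z)\geq\varepsilon\,\frac{|x-z|\,|y-z|}{|x-y|}.
\end{equation}
\end{definition}

Necessarily $\varepsilon\leq1$. The regularity condition of \cite{HRT23} for a
Borel measure $\mu$ with support $\Gamma\subset\overline D$ is
\begin{equation}\label{E:upper}
\mu(B(x,r))\leq c_d\,r^d,\qquad x\in\Gamma,\quad 0<r\leq1,
\end{equation}
where $0\leq d\leq n$. It implies that
\[
[\mu]_d:=\sup_{y\in\R^n,\ r>0}r^{-d}\mu(B(y,r))\leq C(n,D)\,c_d.
\]
Indeed, a ball of radius $r\leq1/2$ that meets $\Gamma$ lies in a ball of
radius $2r$ centered on $\Gamma$, and finitely many balls of radius $1/2$ cover
$\overline D$. For $u\in L^1(\Omega)$ set
\[
A_ru(x):=\frac1{|\Omega\cap B(x,r)|}\int_{\Omega\cap B(x,r)}u\,dy,
\qquad x\in\overline\Omega,\quad r>0.
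\]

\begin{theorem}\label{T:trace}
Let $1<p<\infty$, $0\leq d\leq n$ and $\theta:=1-(n-d)/p>0$. Let $\Omega$ be an
$(\varepsilon,\infty)$-domain of diameter $R$ and $\mu$ a Borel measure with
support $\Gamma\subset\overline\Omega$ and $[\mu]_d<\infty$. For every
$u\in W^{1,p}(\Omega)$ the \emph{trace} $\widetilde u:=\lim_{r\to0}A_ru$ exists
$\mu$-a.e., and
\begin{equation}\label{E:key}
\|\widetilde u-A_ru\|_{L^p(\mu)}\leq
C(n,p,d,\varepsilon)\,[\mu]_d^{1/p}\,r^\theta\,\|\nabla u\|_p,
\qquad 0<r\leq R.
\end{equation}
\end{theorem}

In particular the trace is a bounded operator into $L^p(\mu)$. Clearly
$\widetilde u=u$ a.e.\ in $\Omega$, and $\widetilde\varphi=\varphi$ on
$\overline\Omega$ for $\varphi\in\Lip$. The theorem rests on the following two
properties of uniform domains.

\begin{lemma}\label{L:basic}
Let $\Omega$ be an $(\varepsilon,\infty)$-domain of diameter $R$ and let
$1<p<\infty$.
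\begin{enumerate}
\item[(i)] For $x\in\overline\Omega$ and $0<r\leq R$ the set
$\Omega\cap B(x,r)$ contains a ball of radius $\varepsilon r/12$. Hence
$|\Omega\cap B(x,r)|\geq\kappa r^n$ with $\kappa=\kappa(n,\varepsilon)>0$, and
$|\partial\Omega|=0$.
\item[(ii)] For $u\in W^{1,p}(\Omega)$ there is a function $g\geq0$ with
$\|g\|_p\leq C(n,p,\varepsilon)\|\nabla u\|_p$ such that for all $x,y\in\Omega$
outside a null set
\begin{equation}\label{E:Hajlasz}
|u(x)-u(y)|\leq|x-y|\,\big(g(x)+g(y)\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x\in\Omega$. Join it to a point $y\in\Omega$ with $|x-y|\geq R/3$ and
take $z$ on the curve with $|x-z|=r/6$. Then $|y-z|\geq|x-y|/2$, so
\eqref{E:cigar} gives $B(z,\varepsilon r/12)\subset\Omega\cap B(x,r/4)$. For
$x\in\partial\Omega$ use a nearby point of $\Omega$. It follows that
$\partial\Omega$ has no point of Lebesgue density one, so it is a null set.

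(ii) Let $M$ be the Hardy--Littlewood maximal operator and
$g:=\frac2\varepsilon(\frac4\varepsilon)^nM|\nabla u|$. Since $M$ is sublinear
and bounded on $L^p$, the Meyers--Serrin theorem allows us to assume that $u$
is smooth in $\Omega$. Let $\xi:[0,\ell]\to\Omega$ be the curve from $x$ to
$y$, parametrized by arc length, and put
$\rho(t):=\min\{|\xi(t)-x|,|\xi(t)-y|\}$. By \eqref{E:cigar} we have
$\delta_\Omega(\xi(t))\geq\varepsilon\rho(t)/2$. For $|h|<\varepsilon/2$ the
curve $\xi+\rho h$ therefore joins $x$ to $y$ in $\Omega$, with speed at most
$2$, and
\[
|u(x)-u(y)|\leq2\int_0^\ell|\nabla u|\big(\xi(t)+\rho(t)h\big)\,dt.
\]
Average over $h$. The integrand becomes the mean of $|\nabla u|$ over
$B(\xi(t),\varepsilon\rho(t)/2)$. This ball lies in $B(x,2\rho(t))$ or in
$B(y,2\rho(t))$, so the mean is at most
$(4/\varepsilon)^n(M|\nabla u|(x)+M|\nabla u|(y))$. Where $\rho(t)=0$ the same
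bound holds by continuity of $\nabla u$. Now use $\ell\leq|x-y|/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trace}]
Let $x\in\overline\Omega$ and $r/2\leq r'\leq r\leq R$. Average
\eqref{E:Hajlasz} with one variable in $\Omega\cap B(x,r')$ and the other in
$\Omega\cap B(x,r)$. Lemma \ref{L:basic} (i) and H\"older's inequality give
\[
|A_{r'}u(x)-A_ru(x)|\leq2r\big(A_{r'}g(x)+A_rg(x)\big)
\leq C\,r^{1-n/p}\|g\|_{L^p(B(x,r))}=:h_r(x).
\]
By Fubini's theorem,
\[
\int h_r^p\,d\mu=C^pr^{p-n}\int g(y)^p\,\mu(B(y,r))\,dy
\leq C^p\,[\mu]_d\,r^{p\theta}\,\|g\|_p^p.
\]
So the $L^p(\mu)$-norm of $H:=\sum_{k\geq0}h_{2^{-k}r}$ is bounded by the right
hand side of \eqref{E:key}. Wherever $H$ is finite, $\widetilde u$ exists and
$|\widetilde u-A_ru|\leq H$.
\end{proof}

\begin{remark}
In \cite{HRT23} the trace is the limit of the means over $B(x,r)$ of an
extension $w\in W^{1,p}(\R^n)$ of $u$. By Lemma \ref{L:basic} (i) and the
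Poincar\'e inequality for balls, such a mean differs from $A_ru(x)$ by at most
$Cr^{1-n/p}\|\nabla w\|_{L^p(B(x,r))}$. The computation above shows that this
tends to zero $\mu$-a.e.\ along $r=2^{-k}$. Hence the two traces agree.
\end{remark}

\begin{lemma}\label{L:dense}
If $\Omega$ is an $(\varepsilon,\infty)$-domain, then $\Lip$ is dense in
$W^{1,2}(\Omega)$.
\end{lemma}

\begin{proof}
Discard the null set in \eqref{E:Hajlasz} and put $F_t:=\{|u|+g\leq t\}\cap
\Omega$. By McShane's theorem and truncation, $u|_{F_t}$ extends to a
$2t$-Lipschitz function $\varphi_t$ on $\R^n$ with $|\varphi_t|\leq t$. Since
$\nabla\varphi_t=\nabla u$ a.e.\ on $F_t$ and $t<|u|+g$ on
$\Omega\setminus F_t$,
\[
\|u-\varphi_t\|_{W^{1,2}(\Omega)}^2\leq
C\int_{\Omega\setminus F_t}\big((|u|+g)^2+|\nabla u|^2\big)\,dx\to0
\quad\text{as }t\to\infty.\qedhere
\]
\end{proof}

\section{Uniform Poincar\'e inequalities}\label{S:Poincare}

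\begin{theorem}\label{T:Poincare}
Under the hypotheses of Theorem \ref{T:trace}, and if $\mu\neq0$,
\begin{equation}\label{E:Poincare}
\Big\|u-\frac1{\mu(\Gamma)}\int\widetilde u\,d\mu\Big\|_{L^p(\Omega)}
\leq C(n,p,d,\varepsilon)\,R\,
\Big(\frac{[\mu]_d\,R^d}{\mu(\Gamma)}\Big)^{1/p}\|\nabla u\|_p,
\qquad u\in W^{1,p}(\Omega).
\end{equation}
If $\Omega\subset D$ and \eqref{E:upper} holds, the factor in front of
$\|\nabla u\|_p$ is at most $C(n,D,p,d,\varepsilon)(c_d/\mu(\Gamma))^{1/p}$.
For $p>n$ it can be replaced by $C(n,D,p,\varepsilon)$.
\end{theorem}

\begin{proof}
Any $x\in\overline\Omega$ and $y\in\Omega$ satisfy $|x-y|<R$. Hence $A_Ru$ is
constant, equal to the mean $u_\Omega$ of $u$, and $\mu(\Gamma)\leq[\mu]_dR^d$.
Apply \eqref{E:key} with $r=R$, first to $\lambda_\Omega$ with $d=n$ and then
to $\mu$:
\[
\|u-u_\Omega\|_{L^p(\Omega)}\leq CR\,\|\nabla u\|_p,\qquad
\Big|u_\Omega-\frac1{\mu(\Gamma)}\int\widetilde u\,d\mu\Big|
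\leq C\Big(\frac{[\mu]_d}{\mu(\Gamma)}\Big)^{1/p}R^\theta\,\|\nabla u\|_p.
\]
Since $|\Omega|^{1/p}R^\theta\leq CR^{1+d/p}$, this gives \eqref{E:Poincare}.
For $p>n$ we may take $d=0$, and $[\mu]_0=\mu(\Gamma)$.
\end{proof}

\begin{remark}\label{R:mass}
The constant in \cite[Theorem 3.1]{HRT23} does not involve $\mu(\Gamma)$. The
proof there applies to probability measures, and normalizing $\mu$ turns $c_d$
into $c_d/\mu(\Gamma)$. For $p\leq n$ the dependence cannot be removed. Let
$\Omega=B(0,1)$. The measures $\lambda_{B(0,\rho)}$ satisfy \eqref{E:upper}
with one constant, and there are smooth functions $u_\rho$, equal to $1$ on
$B(0,\rho)$, with $\|u_\rho\|_{W^{1,p}(\Omega)}\to0$ as $\rho\to0$. For these
the left hand side of \eqref{E:Poincare} tends to $|\Omega|^{1/p}$.
\end{remark}

\section{Boundary value problems and their energies}\label{S:bvp}

From now on $p=2$. We fix $\varepsilon>0$, $n-2<d\leq n$, $c_d>0$,
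$\alpha\geq0$ and a nonnegative $\gamma\in C(\overline D)$. A \emph{pair}
$(\Omega,\mu)$ consists of an $(\varepsilon,\infty)$-domain $\Omega\subset D$
and a measure $\mu$, possibly zero, that has support
$\Gamma\subset\overline\Omega$ and satisfies \eqref{E:upper}. Its energy form
is
\[
\E(u,v):=\int_\Omega(\nabla u\cdot\nabla v+\alpha uv)\,dx
+\int\gamma\,\widetilde u\,\widetilde v\,d\mu,\qquad\E(u):=\E(u,u),
\qquad u,v\in W^{1,2}(\Omega).
\]
For $v\in L^2(D)$ let $J(\Omega,\mu)(v):=\E(v|_\Omega)$ if
$v|_\Omega\in W^{1,2}(\Omega)$, and $J(\Omega,\mu)(v):=+\infty$ otherwise.

In the \emph{Robin problem}, which for $\gamma\equiv0$ is the \emph{Neumann
problem}, the \emph{test functions} are all elements of $\Lip$, and we assume
that $\alpha>0$ or $\int\gamma\,d\mu>0$. In the \emph{Dirichlet problem} they
are the elements of $\Lip$ that vanish near $\Gamma$, and we assume
$\gamma\equiv0$ and $\mu\neq0$. Let $V$ be the closure of the test functions in
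$W^{1,2}(\Omega)$. In the Robin case $V=W^{1,2}(\Omega)$ by Lemma
\ref{L:dense}. In the Dirichlet case all elements of $V$ have trace zero.

\begin{remark}
The Dirichlet space in \cite{HRT23} consists of the functions whose extensions
vanish quasi everywhere on $\Gamma$, a property that does not depend on the
extension \cite[Theorem 6.1]{Bie09}. It equals $V$, because an element of
$W^{1,2}(\R^n)$ vanishes quasi everywhere on $\Gamma$ if and only if it lies in
the closure of $C_c^\infty(\R^n\setminus\Gamma)$ \cite[Theorem 9.1.3]{AH96}.
This serves only to match the definitions.
\end{remark}

We have
\begin{equation}\label{E:coercive}
\|v\|_{W^{1,2}(\Omega)}^2\leq C\,\E(v),\qquad v\in V.
\end{equation}
For $\alpha>0$ this is clear, with $C$ independent of the pair. For $\alpha=0$
apply Theorem \ref{T:Poincare} to $\gamma\mu$ in the Robin case and to $\mu$ in
the Dirichlet case. Then $C$ depends on the pair only through a lower bound for
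the mass of that measure. Thus each $f\in L^2(D)$ has a unique \emph{weak
solution} $u=Gf\in V$, defined by
\begin{equation}\label{E:weak}
\E(u,\varphi)=\int_\Omega f\varphi\,dx\qquad
\text{for all test functions }\varphi.
\end{equation}
With continuation by zero, $G$ is a bounded self-adjoint operator on $L^2(D)$.
It is the operator $P_\Omega\circ\hat G$ of \cite{HRT23}.

\section{Stability along converging domains and measures}\label{S:stable}

Open sets $\Omega_m\subset D$ converge to an open set $\Omega\subset D$
\emph{in the Hausdorff sense} if $\overline D\setminus\Omega_m\to\overline
D\setminus\Omega$ in Hausdorff distance, that is, if
$\delta_{\Omega_m}\to\delta_\Omega$ uniformly. Throughout this section
\emph{$(\Omega_m,\mu_m)$ are pairs, $\Omega_m\to\Omega\neq\emptyset$ in the
Hausdorff sense, and $\mu_m\to\mu$ weakly.} Objects belonging to
$(\Omega_m,\mu_m)$ carry the index $m$. By Lemma \ref{L:limit} below,
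$(\Omega,\mu)$ is a pair, and the convergence of characteristic functions
assumed in \cite{HRT23} is automatic.

\begin{theorem}\label{T:Mosco}
The functionals $J_m=J(\Omega_m,\mu_m)$ converge to $J=J(\Omega,\mu)$ in the
sense of Mosco, and hence in the Gamma-sense. That is,
$\liminf_mJ_m(v_m)\geq J(v)$ whenever $v_m\to v$ weakly in $L^2(D)$, and every
$v\in L^2(D)$ is the strong limit of a sequence with
$\limsup_mJ_m(v_m)\leq J(v)$.
\end{theorem}

\begin{theorem}\label{T:stable}
Consider one of the following:
\begin{enumerate}
\item[(R)] the Robin or Neumann problem, with $\alpha>0$ or
$\int\gamma\,d\mu>0$;
\item[(D)] the Dirichlet problem, where $\mu\neq0$, $\Gamma_m\to\Gamma$ in
Hausdorff distance, and $V$ contains every $v\in W^{1,2}(\Omega)$ with
$\widetilde v=0$ $\mu$-a.e.
\end{enumerate}
Let $f_m\to f$ weakly in $L^2(D)$, and put $u=Gf$ and, for large $m$,
$u_m=G_mf_m$.
\begin{enumerate}
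\item[(i)] We have $u_m\to u$ and $\nabla u_m\to\nabla u$ strongly in $L^2(D)$,
and $\E_m(u_m)\to\E(u)$.
\item[(ii)] The operator $G$ is compact, and $G_m\to G$ in operator norm.
\item[(iii)] Let $E_m$ be linear extension operators from $\Omega_m$ to $D$
that are bounded uniformly in $m$ on $W^{1,2}$ and on $W^{1,4}$. Then
$E_mu_m\to u$ strongly in $W^{1,2}(\Omega)$, and a subsequence converges weakly
in $W^{1,2}(D)$ to an extension of $u$.
\end{enumerate}
\end{theorem}

Item (iii) covers the operators used in \cite{HRT23}. By
\cite[Theorem 1]{Jon81}, Jones' operator is bounded on every $W^{1,q}$, with a
norm controlled by $n$, $q$, $\varepsilon$ and a lower bound for the diameter.
Both theorems follow from two lemmas.

\begin{lemma}\label{L:limit}
The limit $(\Omega,\mu)$ is a pair. Any compact subset of $\Omega$ lies in
$\Omega_m$ for large $m$, and any compact subset of
$\R^n\setminus\overline\Omega$ misses $\overline{\Omega_m}$ for large $m$. In
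particular, the diameters of the $\Omega_m$ are bounded below by some $R_0>0$,
and $\mathbf 1_{\Omega_m}\to\mathbf 1_\Omega$ a.e.
\end{lemma}

\begin{proof}
The claim on compact subsets of $\Omega$, and with it the existence of $R_0$,
follows from $\delta_{\Omega_m}\to\delta_\Omega$. Given $x\neq y$ in $\Omega$,
parametrize their curves in $\Omega_m$ on $[0,1]$ with speed at most
$|x-y|/\varepsilon$. By Arzel\`a--Ascoli a subsequence converges uniformly. The
limit curve obeys the length bound and \eqref{E:cigar}, and therefore lies in
$\Omega$. So $\Omega$ is an $(\varepsilon,\infty)$-domain.

Let $x$ be an accumulation point of points $x_m\in\overline{\Omega_m}$ and let
$0<r\leq R_0$. Lemma \ref{L:basic} (i) provides $z_m\in B(x_m,r)$ with
$\delta_{\Omega_m}(z_m)\geq\varepsilon r/12$. They accumulate at a point of
$\Omega$ within distance $r$ of $x$. As $r$ is arbitrary,
$x\in\overline\Omega$. This proves the second claim on compact sets, and since
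$|\partial\Omega|=0$, the indicators converge a.e.

Finally, each $x\in\Gamma$ is a limit of points $x_m\in\Gamma_m$. Hence
$x\in\overline\Omega$, and for $r'<r\leq1$ we have
$\mu(B(x,r'))\leq\liminf_m\mu_m(B(x_m,r))\leq c_dr^d$. Let $r'\uparrow r$.
\end{proof}

\begin{lemma}\label{L:compact}
Suppose that $\sup_m\|u_m\|_{W^{1,2}(\Omega_m)}<\infty$ and $u_m\to u$ weakly
in $L^2(D)$. Then $u$ vanishes outside $\Omega$ and belongs to
$W^{1,2}(\Omega)$, $\nabla u_m\to\nabla u$ weakly and $u_m\to u$ strongly in
$L^2(D)$, and
\begin{equation}\label{E:traceconv}
\int\psi\,\widetilde u_m^2\,d\mu_m\to\int\psi\,\widetilde u^2\,d\mu
\qquad\text{for all nonnegative }\psi\in C(\overline D).
\end{equation}
Consequently $\liminf_m\E_m(u_m)\geq\E(u)$, and
$\E_m(u_m,\varphi)\to\E(u,\varphi)$ for all $\varphi\in\Lip$.
\end{lemma}

\begin{proof}
Let $h$ be a weak accumulation point of $(\nabla u_m)_m$. By Lemma
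\ref{L:limit}, $u$ and $h$ vanish outside $\Omega$, and each element of
$C_c^\infty(\Omega)$ belongs to $C_c^\infty(\Omega_m)$ for large $m$. So
$h=\nabla u$ in $\Omega$.

Fix $0<r\leq R_0$ and consider the continuous functions
\[
F_m(x):=\frac{\int_{B(x,r)}u_m\,dy}{\max\{|\Omega_m\cap B(x,r)|,\kappa r^n\}},
\qquad x\in\overline D.
\]
Define $F$ in the same way from $u$ and $\Omega$. By Lemma \ref{L:basic} (i),
$F_m$ is the average $A_ru_m$ on $\overline{\Omega_m}$ and $F=A_ru$ on
$\overline\Omega$. If $x_m\to x$, then $\mathbf 1_{B(x_m,r)}\to\mathbf
1_{B(x,r)}$ strongly in $L^2$, so $F_m(x_m)\to F(x)$. Hence $F_m\to F$
uniformly.

Now let $(\sigma_m,\sigma)$ be $(\psi\mu_m,\psi\mu)$ or
$(\lambda_{\Omega_m},\lambda_\Omega)$. In both cases $\sigma_m\to\sigma$ weakly
and the numbers $[\sigma_m]_d$, $[\sigma]_d$ are bounded. Thus
$\|F_m\|_{L^2(\sigma_m)}\to\|F\|_{L^2(\sigma)}$, and \eqref{E:key} gives
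\[
\limsup_m\big|\,\|\widetilde u_m\|_{L^2(\sigma_m)}
-\|\widetilde u\|_{L^2(\sigma)}\big|\leq C\,r^\theta
\]
with $C$ independent of $r$. Let $r\to0$. The first choice of measures yields
\eqref{E:traceconv}. The second yields $\|u_m\|_2\to\|u\|_2$ and hence strong
convergence. The last two claims follow, the second by applying
\eqref{E:traceconv} to $u_m\pm\mathbf 1_{\Omega_m}\varphi$ and subtracting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Mosco}]
For the lower bound we may pass to a subsequence along which $J_m(v_m)$ is
bounded and tends to the lower limit. Then Lemma \ref{L:compact} applies to
$\mathbf 1_{\Omega_m}v_m$, whose weak limit is $\mathbf 1_\Omega v$.

For the upper bound we may assume $v|_\Omega\in W^{1,2}(\Omega)$. Given
$\varphi\in\Lip$, let $v_m$ equal $\varphi$ on $\Omega_m$ and $v$ elsewhere.
Then $\|v_m-v\|_{L^2(D)}\to\|\varphi-v\|_{L^2(\Omega)}$ and
$J_m(v_m)\to\E(\varphi)$. Lemma \ref{L:dense} and a diagonal choice finish the
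proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stable}]
(i) For large $m$, \eqref{E:coercive} holds with one constant. Since
$\E_m(u_m)=\int f_mu_m\,dx$, the norms $\|u_m\|_{W^{1,2}(\Omega_m)}$ are
bounded. Let $w$ be the weak limit of a subsequence and apply Lemma
\ref{L:compact}. In case (D), \eqref{E:traceconv} gives $\widetilde w=0$
$\mu$-a.e., so $w\in V$ in both cases. A test function $\varphi$ for
$(\Omega,\mu)$ is one for $(\Omega_m,\mu_m)$ when $m$ is large. Passing to the
limit in $\E_m(u_m,\varphi)=\int_{\Omega_m}f_m\varphi\,dx$ shows that $w$
satisfies \eqref{E:weak}. So $w=u$, the whole sequence converges to $u$ in
$L^2(D)$, and
\[
\E_m(u_m)=\int f_mu_m\,dx\to\int fu\,dx=\E(u).
\]
The terms of order zero converge separately by Lemma \ref{L:compact}. Therefore
$\|\nabla u_m\|_2\to\|\nabla u\|_2$, and the gradients converge strongly.

(ii) Applied to the constant sequence $(\Omega,\mu)$, item (i) says that $G$ is
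compact. Choose $f_m$ in the unit ball with
$\|(G_m-G)f_m\|_2\geq\frac12\|G_m-G\|$. Any subsequence has a further one that
converges weakly to some $f$, and along it both $G_mf_m$ and $Gf_m$ tend to
$Gf$.

(iii) By (i), it suffices to show that the $L^2$-norms of $E_mu_m$ and
$\nabla E_mu_m$ over $\Omega\setminus\Omega_m$ tend to zero. For
$\varphi\in\Lip$ write $E_mu_m=E_m(u_m-\varphi)+E_m\varphi$. By H\"older's
inequality these norms are at most
\[
C\,\|u_m-\varphi\|_{W^{1,2}(\Omega_m)}
+C\,|\Omega\setminus\Omega_m|^{1/4}\,\|\varphi\|_{W^{1,4}(D)}.
\]
By (i) this tends to $C\|u-\varphi\|_{W^{1,2}(\Omega)}$, which Lemma
\ref{L:dense} makes arbitrarily small. The claim on subsequences follows from
boundedness in $W^{1,2}(D)$.
\end{proof}

\begin{remark}\label{R:spectral}
The positive eigenvalues of $G$ are the numbers $(\alpha+\lambda_j)^{-1}$,
where $\lambda_j$ are the eigenvalues of the boundary value problem. By (ii)
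and the min-max principle, each $\lambda_j$ is the limit of the corresponding
eigenvalues for $(\Omega_m,\mu_m)$. Also by (ii), the spectral projectors
converge in norm for bounded intervals whose end points are not eigenvalues.
Taking normalized $j$-th eigenfunctions as $f_m$ in (i), we see that a
subsequence converges in $L^2(D)$ to a normalized eigenfunction for
$\lambda_j$. For multiple $\lambda_j$ not every eigenfunction need be such a
limit, contrary to \cite[Theorem 6.1 (iv)]{HRT23}. An example is
$\cos\pi x_1+\cos\pi x_2$ for the Neumann problems on $(0,1)\times(0,1+1/m)$.
\end{remark}

\begin{remark}\label{R:examples}
Theorem 5.3 of \cite{HRT23} has no hypotheses on $\mu$ or $\Gamma_m$ of the
kind in (R) and (D), and it fails without them. Let $\Omega_m=\Omega=B(0,1)$,
$d=n-1$, $\alpha=0$ and $f=1$, and let $\sigma$ be the surface measure on
$\partial\Omega$. For $\mu_m=\sigma/m$ and $\gamma\equiv1$ the limit measure is
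zero, and the Robin solutions $(1-|x|^2)/(2n)+m/n$ diverge. For
$\mu_m=\sigma+\lambda_\Omega/m$ we have $\Gamma_m=\overline\Omega$, so all
Dirichlet solutions vanish, while the solution for the limit $\sigma$ is
$(1-|x|^2)/(2n)$.
\end{remark}

\section{Compactness of admissible shapes}\label{S:compact}

\begin{definition}
Fix a nonempty open set $D_0\subset D$ and numbers $n-1\leq s<n$ and
$\bar c\geq\bar c_s>0$. The class $\overline U$ consists of the triples
$(\Omega,\nu,\mu)$ such that $(\Omega,\mu)$ is a pair, $D_0\subset\Omega$, and
$\nu$ is a Borel measure with support $\partial\Omega$, mass at most $\bar c$,
and
\begin{equation}\label{E:lower}
\nu(\overline{B(x,r)})\geq\bar c_s\,r^s,\qquad x\in\partial\Omega,\quad
0<r\leq1.
\end{equation}
We write $U$ for the subclass with $\mu\neq0$ and $U'\subset U$ for the
subclass with $\mu=\nu$.
\end{definition}

The classes $U$ and $U'$ are $U_{ad}$ and $U'_{ad}$ in \cite{HRT23}. The class
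$U$ is not closed, since $\mu/m\to0$.

\begin{theorem}\label{T:compact}
Every sequence in $\overline U$ has a subsequence and a limit
$(\Omega,\nu,\mu)\in\overline U$ such that $\Omega_m\to\Omega$ in the Hausdorff
sense and in the senses of Lemma \ref{L:limit},
$\partial\Omega_m\to\partial\Omega$ in Hausdorff distance, and $\nu_m\to\nu$,
$\mu_m\to\mu$ weakly. Along it the energies converge in the sense of Mosco. If
the limit satisfies {\rm (R)} or {\rm (D)}, then solutions, resolvents and
spectral data converge as in Theorem \ref{T:stable} and Remark
\ref{R:spectral}. If the sequence lies in $U'$, so does the limit.
\end{theorem}

\begin{proof}
The sets $\overline D\setminus\Omega_m$ contain $\partial D$, and the measures
have bounded masses. Blaschke's selection theorem and weak compactness thus
provide limits $\Omega$, $\nu$ and $\mu$. Since
$\delta_\Omega\geq\delta_{D_0}$, we have $D_0\subset\Omega$. Section
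\ref{S:stable} now gives all claims except those on $\partial\Omega$ and $\nu$.

An accumulation point $x$ of points $x_m\in\partial\Omega_m$ lies in
$\overline\Omega$ by Lemma \ref{L:limit} and has $\delta_\Omega(x)=0$. So
$x\in\partial\Omega$, and in particular $\supp\nu\subset\partial\Omega$.
Conversely, any ball around $x\in\partial\Omega$ meets both $\Omega_m$ and its
complement for large $m$. Hence there are $x_m\in\partial\Omega_m$ tending to
$x$, and for $0<r\leq1$ and $r'>r$
\[
\nu(\overline{B(x,r')})\geq\limsup_m\nu_m(\overline{B(x_m,r)})
\geq\bar c_s\,r^s.
\]
Letting $r'\downarrow r$ gives \eqref{E:lower} and $\supp\nu=\partial\Omega$.
The mass bound and the identity $\mu_m=\nu_m$ pass to the limit.
\end{proof}

\section{Optimal shapes}\label{S:opt}

\begin{theorem}\label{T:opt}
Let $f\in L^2(D)$. Consider the Dirichlet problem, or the Robin or Neumann
problem with $\alpha>0$ or $\gamma>0$ on $\overline D$. Then the energy
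$J(\Omega,\mu)(u)$ of the weak solution $u$ attains its minimum on each of the
classes $U$ and $U'$, provided the class is nonempty.

Moreover, every minimizing sequence in $U'$ has a subsequence that converges to
a minimizer as in Theorem \ref{T:compact}, with the solutions converging as in
Theorem \ref{T:stable} {\rm (i)} and {\rm (iii)}. For the Robin and Neumann
problems the same holds in $U$ unless $\mu_m\to0$.
\end{theorem}

In \cite{HRT23} only the existence of one such minimizing sequence is asserted.
In the cases not covered by the second paragraph, a constant sequence will do.

\begin{proof}
For any pair set
\begin{equation}\label{E:dual}
\mathcal C(\Omega,\mu):=\sup_\varphi
\Big\{2\int_\Omega f\varphi\,dx-\E(\varphi)\Big\}\in[0,+\infty],
\end{equation}
where $\varphi$ runs over the test functions. If $\mu\neq0$, then by
\eqref{E:weak}
\begin{equation}\label{E:square}
2\int_\Omega f\varphi\,dx-\E(\varphi)=\E(u)-\E(u-\varphi),
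\end{equation}
so $\mathcal C(\Omega,\mu)=\E(u)$ is the quantity to be minimized. Note that
$\mu':=c_d\lambda_\Omega/|B(0,1)|$ always satisfies \eqref{E:upper}. It has
support $\overline\Omega$, so its Dirichlet solution is zero. This settles the
Dirichlet problem on $U$.

In the other cases take a minimizing sequence that converges to
$(\Omega,\nu,\mu)$ as in Theorem \ref{T:compact}. A test function $\varphi$ for
the limit is one for the $m$-th triple when $m$ is large. For the Dirichlet
problem on $U'$ this holds because $\partial\Omega_m\to\partial\Omega$. For
fixed $\varphi$ the expression in braces in \eqref{E:dual} converges, since the
indicators and the measures do. Therefore
\[
\mathcal C(\Omega,\mu)\leq\lim_m\mathcal C(\Omega_m,\mu_m).
\]
If $\mu\neq0$, as is always the case for $U'$, the limit is a minimizer. If
$\mu=0$, then $(\Omega,\nu,\mu')\in U$ is one, because
$\mathcal C(\Omega,\mu')\leq\mathcal C(\Omega,0)$ by \eqref{E:dual}.

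For the Robin and Neumann problems with $\mu\neq0$ the solutions converge by
Theorem \ref{T:stable}. For the Dirichlet problem on $U'$, minimality gives
$\E_m(u_m)\to\E(u)$. Then \eqref{E:square} shows that
$\E_m(u_m-\varphi)\to\E(u-\varphi)$ for every test function $\varphi$, and this
limit can be made arbitrarily small. As $\mu_m(\Gamma_m)\geq\bar c_s$,
\eqref{E:coercive} holds with one constant. Hence $u_m\to u$ and
$\nabla u_m\to\nabla u$ in $L^2(D)$. This is (i), from which (iii) was deduced.
\end{proof}

\begin{remark}
Theorem 8.2 of \cite{HRT23} also lists the value $d=n-2$, although the boundary
value problems are defined there only for $d>n-2$. Neither the compactness of
$U'$ nor the semicontinuity of \eqref{E:dual} uses this restriction, so
$\mathcal C$ has a minimizer on $U'$ for $d=n-2$ as well.
\end{remark}

\begin{thebibliography}{ACH26}

\bibitem[ACH26]{ACH26}
H.~Ammari, Y.T.~Chow, and F.~Han.
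Recovering fractal boundary dimensions from Robin eigenvalues.
arXiv:2610.34284, 2026.

\bibitem[AF88]{AF88}
E.~Acerbi and N.~Fusco.
An approximation lemma for $W^{1,p}$ functions.
In \emph{Material Instabilities in Continuum Mechanics}, pages 1--5.
Oxford University Press, 1988.

\bibitem[AH96]{AH96}
D.R.~Adams and L.I.~Hedberg.
\emph{Function Spaces and Potential Theory}. Springer, Berlin, 1996.

\bibitem[BB05]{BB05}
D.~Bucur and G.~Buttazzo.
\emph{Variational Methods in Shape Optimization Problems}.
Birkh\"auser, Boston, 2005.

\bibitem[BC07]{BC07}
A.~Boulkhemair and A.~Chakib.
On the uniform Poincar\'e inequality.
\emph{Comm. Partial Differential Equations}, 32:1439--1447, 2007.

\bibitem[BGT16]{BGT16}
D.~Bucur, A.~Giacomini, and P.~Trebeschi.
The Robin--Laplacian problem on varying domains.
\emph{Calc. Var. Partial Differential Equations}, 55:133, 2016.

\bibitem[Bie09]{Bie09}
M.~Biegert.
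On traces of Sobolev functions on the boundary of extension domains.
\emph{Proc. Amer. Math. Soc.}, 137:4169--4176, 2009.

\bibitem[DEP03]{DEP03}
G.~Dal Maso, F.~Ebobisse, and M.~Ponsiglione.
A stability result for nonlinear Neumann problems under boundary variations.
\emph{J. Math. Pures Appl.}, 82:503--532, 2003.

\bibitem[DLW20]{DLW}
H.~Du, Q.~Li, and C.~Wang.
Compactness of $M$-uniform domains and optimal thermal insulation problems.
\emph{Adv. Calc. Var.}, doi:10.1515/acv-2020-0088; arXiv:2008.11144, 2020.

\bibitem[Haj96]{Haj96}
P.~Haj{\l}asz.
Sobolev spaces on an arbitrary metric space.
\emph{Potential Anal.}, 5:403--415, 1996.

\bibitem[HM97]{HM97}
P.~Haj{\l}asz and O.~Martio.
Traces of Sobolev functions on fractal type sets and characterization of
extension domains.
\emph{J. Funct. Anal.}, 143:221--246, 1997.

\bibitem[HRT21]{HRT21}
M.~Hinz, A.~Rozanova-Pierrat, and A.~Teplyaev.
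Non-Lipschitz uniform domain shape optimization in linear acoustics.
\emph{SIAM J. Control Optim.}, 59:1007--1032, 2021.

\bibitem[HRT23]{HRT23}
M.~Hinz, A.~Rozanova-Pierrat, and A.~Teplyaev.
Boundary value problems on non-Lipschitz uniform domains: Stability,
compactness and the existence of optimal shapes.
\emph{Asymptot. Anal.}, 134, 2023; arXiv:2111.01280.

\bibitem[Jon81]{Jon81}
P.W.~Jones.
Quasiconformal mappings and extendability of functions in Sobolev spaces.
\emph{Acta Math.}, 147:71--88, 1981.

\bibitem[Mal17]{Mal17}
L.~Mal\'y.
Trace and extension theorems for Sobolev-type functions in metric spaces.
arXiv:1704.06344, 2017.

\bibitem[Mar88]{Mar88}
O.~Martio.
John domains, bilipschitz balls and Poincar\'e inequality.
\emph{Rev. Roumaine Math. Pures Appl.}, 33:107--112, 1988.

\bibitem[RP25]{RP25}
A.~Rozanova-Pierrat.
On analysis of problems of mathematical physics with non-Lipschitz boundaries.
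arXiv:2509.02176, 2025.

\bibitem[WW26]{WW26}
X.~Wang and Z.~Wang.
On the isoperimetric inequality for the third Robin eigenvalue on surfaces.
arXiv:2610.34134, Appendix A, 2026.

\end{thebibliography}
\end{document}
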